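\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\CCF}{CCF}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}

\title{Row supports in inverses of layered mixed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuhrs, Telek and Vassena recently determined which entries are nonzero in the inverse of a layered mixed matrix in combinatorial canonical form. We give a short, self-contained proof of their theorem over an arbitrary field. A single differentiation shows that the support of each row of the inverse minimizes Murota's surplus function, and the theorem is then read off from the definition of the block order. The argument contains Murota's theorem on dense inverses as a special case, and it also gives the zero pattern of the inverse of a matrix that is not in canonical form.
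\end{abstract}

\maketitle

\section{Introduction}

A \emph{layered mixed matrix}, or \emph{LM-matrix}, has two kinds of columns: numeric ones, with entries in a field $\K$, and symbolic ones, whose nonzero entries are distinct indeterminates $t_{ij}$. Murota, Iri and Nakamura \cite{MIN87} showed that permutations and a change of basis among the numeric columns bring such a matrix to a finest block-triangular shape, its \emph{combinatorial canonical form} (CCF). The standard reference is Murota's book \cite{Mur00}.

For a nonsingular $n\times n$ matrix, the CCF is governed by a submodular function on sets of rows, the \emph{LM-surplus function}. Its minimizers determine a partition $[n]=M_1\sqcup\dots\sqcup M_p$ into \emph{blocks} and a partial order $\preceq$ on the blocks, whose Hasse diagram is denoted by $\mathcal D_{\CCF}$ (see Sec.~\ref{sec:ccf}). Call a matrix \emph{fully dense} if none of its entries is zero. Murota proved that the inverse is fully dense when $p=1$ \cite[Thm.~4.5.4]{Mur00}. The general case is the main theorem of Kuhrs, Telek and Vassena \cite[Thm.~2.13]{KTV26}.

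\begin{theoremintro}[Kuhrs--Telek--Vassena]\label{thm:A}
Let $\bar L\in\K(t_{ij})^{n\times n}$ be a nonsingular LM-matrix in CCF, with blocks $M_1,\dots,M_p$. The submatrix $\bar L^{-1}[M_a,M_b]$ is fully dense if $M_a\preceq M_b$, that is, if a directed path leads from $M_a$ to $M_b$ in $\mathcal D_{\CCF}(\bar L)$. In all other cases it is zero.
\end{theoremintro}

The proof in \cite{KTV26} proceeds block by block. It imports Murota's theorem for the diagonal blocks and expands the inverse as a sum over chains. It then settles covering pairs of blocks by a case analysis on the position of the indeterminates, and reaches the remaining pairs by an induction on path length with a second case analysis.

We look at one whole row of the inverse instead, and prove the following statement (Lemma~\ref{lem:support}):
\begin{center}
\emph{The support of a row of $L^{-1}$ is a minimizer of the LM-surplus function of $L$.}
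\end{center}
By the definition of $\preceq$, a minimizer that contains a block contains all blocks above it, so Thm.~\ref{thm:A} follows at once. There is no induction and no case analysis, and neither Murota's theorem on dense inverses nor his min--max formula for the rank is used.

The ingredients have precedents. Differentiating an inverse with respect to a symbolic entry is the device by which Brehm and Fiedler \cite{BF18} proved transitivity of influence in reaction networks, and it also drives the proof in \cite{KTV26}. There it produces one nonzero entry from two others, whereas here it shows that a row space contains certain unit vectors. The closest relative of Lemma~\ref{lem:support} that we know is due to Hirono, Gupta and Khammash \cite[Thm.~5]{HGK23}: the part of a reaction network that responds to a given parameter is described by a buffering structure. See also Yamauchi, Hishida, Okada and Mochizuki \cite{YHOM24}, and Avram \cite{Avr26}. Those results concern columns of the inverse of the network matrix, while our lemma concerns rows. The idea of extracting a combinatorial obstruction from a linear relation in a matrix of indeterminates goes back at least to Edmonds \cite{Edm67}. For matrices without numeric columns, Thm.~\ref{thm:A} is the classical description of the inverse by a transitive closure, see \cite{Gil94}.

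Sec.~\ref{sec:ccf} sets up the definitions and verifies the elementary facts about them that we need. Sec.~\ref{sec:inverse} proves Thm.~\ref{thm:A}. The rest is independent of that proof: Sec.~\ref{sec:general} treats matrices that are not in CCF, Sec.~\ref{sec:RN} recovers the application to reaction networks, and Sec.~\ref{sec:discussion} contains concluding comments.

\medskip
\noindent\textbf{Notation.}
We put $[n]=\{1,\dots,n\}$ and $\F=\K(t_{ij})$, where $\K$ is any field. Elements of $\F^n$ are row vectors, $e_1,\dots,e_n$ are the unit vectors, and $\supp(y)=\{i\mid y_i\neq0\}$. For $I\subseteq[n]$, the span of the $e_i$ with $i\in I$ is written $\F^I$. The submatrix of $L$ with rows $I$ and columns $J$ is $L[I,J]$. Directed paths may have length zero.

\section{Layered mixed matrices}

\subsection{The combinatorial canonical form}\label{sec:ccf}
The notions of this subsection are Murota's \cite[\S4]{Mur00}, in the column convention of \cite[Sec.~2.1]{KTV26}.

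\begin{definition}
A matrix $L\in\F^{n\times n}$ is an \emph{LM-matrix} if its column indices are split as $[n]=N_T\sqcup N_Q$, with $L_{ij}\in\{0,t_{ij}\}$ for $j\in N_T$ and $L_{ij}\in\K$ for $j\in N_Q$. For a set of rows $I\subseteq[n]$, let
\[
\Gamma(I):=\{\,h\in N_T\mid L_{ih}\neq0\text{ for some }i\in I\,\}.
\]
The \emph{LM-surplus function} of $L$ is
\[
\varphi_L(I):=\rank L[I,N_Q]+|\Gamma(I)|-|I|.
\]
A \emph{minimizer} is a set $I$ at which $\varphi_L$ takes its least value.
\end{definition}

From now on $L$ is nonsingular. Let $V_I\subseteq\F^n$ be the span of the rows of $L$ indexed by $I$, so that $\dim V_I=|I|$. Let $Q_I\subseteq\F^{N_Q}$ be the span of the numeric parts of these rows. Each of the rows differs from its numeric part by a vector of $\F^{\Gamma(I)}$. Hence $V_I+\F^{\Gamma(I)}=Q_I\oplus\F^{\Gamma(I)}$, and
\[
\varphi_L(I)=\dim\bigl(V_I+\F^{\Gamma(I)}\bigr)-\dim V_I .
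\]
This number is nonnegative, and it vanishes for $I=\emptyset$ and $I=[n]$. Therefore
\begin{equation}\label{eq:criterion}
I\text{ is a minimizer}\iff\varphi_L(I)=0\iff\F^{\Gamma(I)}\subseteq V_I .
\end{equation}

The functions $\rank L[I,N_Q]$ and $|\Gamma(I)|$ are submodular in $I$, hence so is $\varphi_L$. Unions and intersections of minimizers are thus minimizers. Take a maximal chain of minimizers
$[n]=I_0\supsetneq I_1\supsetneq\dots\supsetneq I_p=\emptyset$.
The \emph{blocks} of $L$ are the sets $M_a:=I_{a-1}\setminus I_a$, and they are ordered by
\begin{equation}\label{eq:order}
M_a\preceq M_b\quad:\Longleftrightarrow\quad\text{every minimizer containing $M_a$ contains $M_b$.}
\end{equation}
The graph $\mathcal D_{\CCF}(L)$ has an edge from $M_a$ to $M_b$ when $M_b$ covers $M_a$, so $M_a\preceq M_b$ is the same as the existence of a directed path from $M_a$ to $M_b$. The next lemma is a standard part of Birkhoff's description of distributive lattices.

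\begin{lemma}\label{lem:blocks}
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item A minimizer that meets $M_a$ contains every block $M_b\succeq M_a$.
\item If $M_a\preceq M_b$, then $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the minimizer $I$ meets $M_a$, then $I_a\cup(I\cap I_{a-1})$ is a minimizer that lies in $I_{a-1}$ and is strictly larger than $I_a$. As the chain is maximal, it equals $I_{a-1}$. So $M_a\subseteq I$, and \eqref{eq:order} applies.

(ii) The minimizer $I_{a-1}=M_a\cup\dots\cup M_p$ contains $M_a$, and hence $M_b$.
\end{proof}

For a matrix $\bar L$ \emph{in CCF}, the blocks index the columns as well as the rows. The defining conditions (\cite[Thm.~4.4.4]{Mur00}, restated in \cite[Thm.~2.7]{KTV26}) include the following two:
\begin{enumerate}[label=\textnormal{(Z\arabic*)}]
\item $\bar L[M_a,M_b]=\mathbf 0$ if $a>b$;
\item $\bar L[M_a,M_b]=\mathbf 0$ if $M_a$ and $M_b$ are incomparable.
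\end{enumerate}
We need none of the others. By Lemma~\ref{lem:blocks}(ii), condition (Z1) covers all pairs with $M_b\prec M_a$, so the two conditions together give
\begin{equation}\label{eq:pattern}
\bar L[M_a,M_b]\neq\mathbf 0\quad\Longrightarrow\quad M_a\preceq M_b .
\end{equation}

\begin{example}\label{ex:running}
Our running example is
\[
\bar L=\begin{pmatrix}
t_{11}&1&1&0\\
t_{21}&1&0&0\\
0&0&1&t_{34}\\
0&0&0&t_{44}
\end{pmatrix},\qquad N_T=\{1,4\},\quad N_Q=\{2,3\}.
\]
The minimizers are $[4]$, $\{3,4\}$, $\{4\}$ and $\emptyset$. The blocks $M_1=\{1,2\}$, $M_2=\{3\}$, $M_3=\{4\}$ form a chain $M_1\prec M_2\prec M_3$, and $\bar L$ is in CCF.
\end{example}

\subsection{The inverse of a matrix in canonical form}\label{sec:inverse}
We prove Thm.~\ref{thm:A} in a row-by-row formulation.

\begin{theorem}[Thm.~\ref{thm:A}]\label{thm:main}
Let $\bar L$ be a nonsingular LM-matrix satisfying \textnormal{(Z1)} and \textnormal{(Z2)}, for instance a matrix in CCF. For $j\in M_a$, the support of the $j$-th row of $\bar L^{-1}$ is
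\[
U:=\bigcup_{M_b\succeq M_a}M_b .
\]
\end{theorem}

The proof rests on one lemma, which does not involve the canonical form.

\begin{lemma}[Row supports are minimizers]\label{lem:support}
Let $L$ be a nonsingular LM-matrix, and let $y$ be a row of $L^{-1}$. Then $I:=\supp(y)$ is a minimizer of $\varphi_L$.
\end{lemma}

\begin{proof}
Say $y$ is the $j$-th row, so that $yL=e_j$. Given $h\in\Gamma(I)$, choose $i\in I$ with $L_{ih}=t_{ih}$, and let $\partial$ be the formal partial derivative on $\F$ with respect to $t_{ih}$. This variable occurs in no other entry of $L$, so differentiating $yL=e_j$ gives
\[
(\partial y)\,L=-y_i\,e_h .
\]
The vector $\partial y$ vanishes outside $I$, because $y$ does. The left-hand side therefore lies in $V_I$, and since $y_i\neq0$ we get $e_h\in V_I$. Thus $\F^{\Gamma(I)}\subseteq V_I$, and $I$ is a minimizer by \eqref{eq:criterion}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
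Let $y$ be the $j$-th row of $\bar L^{-1}$, that is, the unique solution of $y\bar L=e_j$.

By \eqref{eq:pattern} and the transitivity of $\preceq$, the rows of $\bar L$ indexed by $U$ lie in $\F^U$. They are $|U|$ independent vectors, so they span $\F^U$. In particular $e_j$ is a combination of them, which means that $\supp(y)\subseteq U$.

Conversely, $(y\bar L)_j=1$ provides some $i\in\supp(y)$ with $\bar L_{ij}\neq0$. By \eqref{eq:pattern}, the block $M_c$ containing $i$ satisfies $M_c\preceq M_a$. By Lemma~\ref{lem:support}, $\supp(y)$ is a minimizer, and it meets $M_c$. By Lemma~\ref{lem:blocks}(i) it contains every block above $M_c$, so $U\subseteq\supp(y)$.
\end{proof}

\begin{remark}
Only the product rule and $\partial t_{ih}=1$ were used about $\partial$, so the proof is valid in every characteristic. For $p=1$, conditions (Z1) and (Z2) are empty and we recover \cite[Thm.~4.5.4]{Mur00}.
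\end{remark}

\begin{example}
For the matrix of Example~\ref{ex:running}, put $d=t_{11}-t_{21}$ and $s=t_{34}/t_{44}$. Then
\[
\bar L^{-1}=\begin{pmatrix}
1/d&-1/d&-1/d&s/d\\
-t_{21}/d&t_{11}/d&t_{21}/d&-s\,t_{21}/d\\
0&0&1&-s\\
0&0&0&1/t_{44}
\end{pmatrix}.
\]
The row supports are the three nonempty minimizers. The block $\bar L^{-1}[M_1,M_3]$ is fully dense, although $\bar L[M_1,M_3]$ vanishes and the coupling between $M_1$ and $M_2$ is purely numeric. For the third row $y$ we have $I=\{3,4\}$ and $\Gamma(I)=\{4\}$. Its derivative with respect to $t_{34}$ is $-e_4/t_{44}$, which $\bar L$ maps to $-e_4$, as in the proof of Lemma~\ref{lem:support}.
\end{example}

\subsection{The inverse of an arbitrary LM-matrix}\label{sec:general}
Outside the canonical form, the block order alone does not determine the zero pattern of the inverse \cite[Rem.~2.14]{KTV26}. Lemma~\ref{lem:support} still applies, and it remains only to identify the correct minimizer.

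\begin{prop}\label{prop:general}
Let $L$ be a nonsingular LM-matrix. The support of the $j$-th row of $L^{-1}$ is the smallest minimizer $J$ such that
\[
j\in\Gamma(J)\quad\text{if }j\in N_T,\qquad\qquad e_j\in Q_J\quad\text{if }j\in N_Q .
\]
\end{prop}

\begin{proof}
Let $y$ be this row. For a minimizer $J$ we have $V_J=Q_J\oplus\F^{\Gamma(J)}$ by \eqref{eq:criterion}. The displayed condition is therefore equivalent to $e_j\in V_J$, and hence to $\supp(y)\subseteq J$. By Lemma~\ref{lem:support}, the smallest minimizer with this property is $\supp(y)$ itself.
\end{proof}

\section{Reaction networks}\label{sec:RN}

We recall the setting of \cite[Sec.~3]{KTV26}. A network with species set $\mathbf M$ and reaction set $\mathbf E$ has a real stoichiometric matrix $S$ of size $|\mathbf M|\times|\mathbf E|$. It also has a symbolic matrix $R$ of size $|\mathbf E|\times|\mathbf M|$, whose entry $R_{\rho m}$ is an indeterminate if the species $X_m$ is an input of the reaction $\rho$, and zero otherwise.

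Assume $\det(SR)\neq0$, and let the columns of $C$ be a basis of $\ker(S)$. Since $S$ has full row rank, $A=[\,R\mid C\,]$ is a square LM-matrix. It is nonsingular: multiplying a relation $Rx+C\mu=0$ by $S$ gives $x=0$, and then $\mu=0$. The reaction $\rho$ is said to \emph{influence} $X_m$ if $(A^{-1})_{m\rho}\neq0$. A change of basis of $\ker(S)$ does not alter the species rows of $A^{-1}$.

By the existence of the canonical form \cite[Thm.~4.4.4]{Mur00}, we can choose $C$ so that a permutation of the rows and of the columns turns $A$ into a matrix $\bar L$ in CCF. Let $v_a$ consist of the reactions whose rows, and the species whose columns, are placed in the block $M_a$. The \emph{influence graph} has vertices $v_1,\dots,v_p$, with an edge $v_b\to v_a$ for each edge $M_a\to M_b$ of $\mathcal D_{\CCF}(\bar L)$.

\begin{cor}[{\cite[Sec.~3.6]{KTV26}}]
A reaction $\rho$ in $v_b$ influences a species $X_m$ in $v_a$ if and only if the influence graph contains a directed path from $v_b$ to $v_a$.
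\end{cor}

\begin{proof}
The entry $(A^{-1})_{m\rho}$ is an entry of $\bar L^{-1}[M_a,M_b]$. By Thm.~\ref{thm:A} it is nonzero exactly when $M_a\preceq M_b$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The nonvanishing in Thm.~\ref{thm:A} comes from one fact: the rows of $L$ that are needed to express a unit vector form a set of surplus zero. This holds for every nonsingular LM-matrix. The canonical form enters only through \eqref{eq:pattern}, which tells us which minimizer belongs to which row of the inverse. This is why diagonal blocks, covering pairs and longer paths need no separate treatment.

We have not reproved the existence of the CCF, which Thm.~\ref{thm:A} does not require, or the results of \cite{KTV26} on the factorization of determinants. As in that paper, the matrices considered here are square and nonsingular, so networks with conservation laws are not covered.

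\end{document}
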